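# Which assertions admit complete abstract interpretations and program logics for quantum programs?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Li proved that, over a well-structured lattice of assertions, quantum while-programs have a complete abstract interpretation exactly when they have a sound and relatively complete Hoare logic or incorrectness logic. We determine the corresponding relationship for every lattice of assertions closed under conjunction, qualitative or quantitative. The two kinds of logic always exist together. Their equivalence with complete abstract interpretation fails in both directions, and we give the exact conditions that restore it. We also classify the lattices with a complete compositional abstract interpretation: they are those that are closed under weakest preconditions and induce one of exactly 37 preorders on states. It follows that the subspace lattice is essentially the only nontrivial well-structured example, and that there are exactly three examples made of closed convex partial-correctness assertions. We also obtain a complete abstract interpretation, with forward Hoare and incorrectness logics, for Hermitian-operator assertions, a case that Feng and Li left open.

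## 1. Introduction

Abstract interpretation [2] analyses a program by running it on a lattice of properties instead of on states. The analysis is *complete* if abstracting the input first gives the same result as abstracting the output. For quantum circuits, Yu and Palsberg [15] introduced an abstract domain of tuples of local subspaces.

Hoare logic [9] derives over-approximations of the outputs of a program by following its syntax. Two kinds of assertion are common in the quantum setting. Hermitian operators between $0$ and $I$ are satisfied to a degree in $[0,1]$ [4, 14], while subspaces are either satisfied or not [17]. Incorrectness logic [10, 12] derives under-approximations instead, and has a quantum version based on subspaces [13].

Feng and Li [5] connected these techniques. They call a lattice of qualitative assertions *well-structured* if a positive combination of states satisfies an assertion exactly when every summand does. For such lattices they showed that complete abstract interpretations, complete Hoare logics and complete incorrectness logics induce one another. They deduced that tuples of local subspaces support none of them, and proposed Hermitian-operator assertions as future work.

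This leaves open which lattices meet the equivalent conditions, and what happens without well-structuredness. We answer both questions, allowing assertions with values in $\{0,1\}$ or $[0,1]$ and arbitrary syntax-directed rules for conditionals and loops. In the following summary, "logic" means a sound and relatively complete one.

1. **Arbitrary domains.** A domain has a Hoare logic iff it has an incorrectness logic (Theorem 5.2). It has a complete *compositional* abstract interpretation iff it is *grounded* and has a Hoare logic with the *disjunction rule* (Theorem 5.5). Groundedness is a weak expressiveness condition concerning state preparation. None of the three italicised conditions can be removed (Sec. 5.5).

2. **Classification.** The conditions of Theorem 5.5 hold iff the domain is closed under weakest preconditions and its preorder on states is one of 37 explicit preorders. All 37 occur, for every number of qubits (Theorems 4.4 and 5.5).

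3. **Rigidity.** A nontrivial well-structured domain that omits even one subspace has neither logic (Corollary 5.8). For closed convex assertions containing $0$, exactly three domains are complete and compositional (Corollary 5.9).

4. **Quantitative assertions.** Hermitian operators generate complete domains for both partial and total correctness, with explicit forward Hoare and incorrectness logics (Theorem 5.6 and Example 5.7).

The closest precedent for the classification is due to Sato [11], who found 41 preorders on the classical subdistribution monad. The idea of reducing such a problem to convexity-preserving preorders on an interval comes from that work. Here the states do not commute, compatibility with mixtures must be derived from a language without ancillas, and loops impose a further constraint. Feng and Zhou [7] characterise the refinement orders given by three particular classes of quantum predicates. For classical programs, the disjunction rule is known to be unsound over some abstract domains [3]. Baldan et al. [1] give a logic over arbitrary domains that is complete for an abstract semantics, whereas our triples refer to the concrete semantics.

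Sec. 2 fixes notation and Sec. 3 describes the language. Sec. 4 classifies the preorders on states that are compatible with it. Sec. 5 applies the classification to logics and abstract interpretations, and Sec. 6 concludes.

## 2. Preliminaries

### 2.1 Abstract interpretation

Let $\mathcal D$ be a set of states, and let $\Omega$ be $\{0,1\}$ (the *qualitative* case) or $[0,1]$ (the *quantitative* case). A *predicate* is a function $\mathcal D\to\Omega$. Predicates are ordered pointwise, and qualitative ones are identified with subsets of $\mathcal D$.

A *domain* is a set $\mathcal A$ of predicates, called *assertions*, that is closed under arbitrary pointwise infima. In particular it contains the constant $1$. Its abstraction function is
$$\alpha(f)=\bigwedge\{a\in\mathcal A: f\le a\}.$$
Up to isomorphism, every Galois embedding with concrete lattice $\Omega^{\mathcal D}$ has this form. The symbol $\bigvee$ denotes the join of $\mathcal A$, which may exceed the pointwise supremum.

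A map $F:\mathcal D\to\mathcal D$ acts on predicates by $(F_*f)(\sigma)=\sup\{f(\rho):F(\rho)=\sigma\}$, where $\sup\emptyset=0$. This is the direct image in the qualitative case, and a quantitative strongest postcondition in the style of [16] otherwise. We have $F_*f\le g$ iff $f\le g\circ F$, so $g\circ F$ is the *weakest precondition* of $g$. The *best abstraction* $F^\sharp(a)=\alpha(F_*a)$ therefore satisfies
$$F^\sharp(a)\le b\iff a\le b\circ F\qquad(a,b\in\mathcal A).\tag{1}$$

A map $G:\mathcal A\to\mathcal A$ is a *complete abstraction* of $F$ if $G\circ\alpha=\alpha\circ F_*$. This forces $G=F^\sharp$. The next criterion is a form of a result in [8].

**Lemma 2.1.** *$F$ has a complete abstraction iff $b\circ F\in\mathcal A$ for all $b\in\mathcal A$.*

*Proof.* If the condition holds, then for all $f$ and $b$,
$$\alpha(F_*f)\le b\iff f\le b\circ F\iff\alpha(f)\le b\circ F\iff F^\sharp(\alpha(f))\le b.$$
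Conversely, let $F^\sharp$ be complete and put $f=b\circ F$. Then $F^\sharp(\alpha(f))=\alpha(F_*f)\le b$. By (1), $\alpha(f)\le f$, so $f\in\mathcal A$. ∎

### 2.2 Basic quantum computing

Fix a nonempty finite set of qubits, with state space $\mathcal H$ of dimension $d\ge2$. From now on $\mathcal D$ is the set of positive operators on $\mathcal H$ of trace at most $1$. A state is *normalised* if its trace is $1$. The Löwner order is written $\sqsubseteq$, and an *effect* is an operator $M$ with $0\sqsubseteq M\sqsubseteq I$. We identify subspaces with projectors, and write $e_0,e_1$ for the projectors onto the first two computational basis vectors.

The support of $\rho$ is written $\lceil\rho\rceil$. We have $\lceil\rho\rceil\subseteq\lceil\sigma\rceil$ iff $\rho\sqsubseteq c\sigma$ for some $c>0$. The support of a convergent sum of positive operators is the span of their supports. Put $\mathcal D_P=\{\rho\in\mathcal D:\lceil\rho\rceil\subseteq P\}$.

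## 3. A quantum while-language

We use the language of [5]. Programs are parse trees of the grammar
$$\begin{aligned}S::={}&\mathbf{skip}\mid\bar q:=|0\rangle\mid\bar q\mathrel{*{=}}U\mid\mathbf{assert}\ P\mid S_0;S_1\\&\mid\mathbf{if}\ P\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\mid\mathbf{while}\ P\ \mathbf{do}\ S,\end{aligned}$$
where $\bar q$ is a nonempty tuple of distinct qubits, $U$ is any unitary on $\bar q$, and $P$ is any projector. The first four forms are the *basic commands*.

We write $S(\rho)$ for the output of $S$ on input $\rho$. The basic commands respectively do nothing, reset $\bar q$, send $\rho$ to $U\rho U^\dagger$, and send $\rho$ to $P\rho P$. Sequencing is composition. The conditional outputs $S_1(P\rho P)+S_0(P^\perp\rho P^\perp)$. The loop outputs
$$\sum_{i\ge0}P^\perp\rho_iP^\perp,\qquad\text{where }\rho_0=\rho,\quad\rho_{i+1}=S(P\rho_iP).\tag{2}$$
Every program denotes a positive, trace-nonincreasing linear map on Hermitian operators. Its adjoint is written $S^\dagger$.

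A *construct* $C$ is a conditional or a loop with a fixed guard, and with holes in place of its branches or body. Filling the holes with a tuple $\bar S$ gives the program $C[\bar S]$.

The first lemma extends the state-preparation program of [5].

**Lemma 3.1.** *For every $\tau\in\mathcal D$ there is a program $\mathbf{prep}_\tau$ denoting $\rho\mapsto\operatorname{tr}(\rho)\tau$. For every projector $P$, effect $M$ and $x,y\in\mathcal D$, there are programs denoting*
$$\rho\mapsto\operatorname{tr}(P\rho)x+\operatorname{tr}(P^\perp\rho)y\qquad\text{and}\qquad\rho\mapsto\operatorname{tr}(M\rho)e_0.$$

*Proof.* Nested conditionals with rank-one guards measure in any orthonormal basis. Let $\tau=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$ be a spectral decomposition and $t=\operatorname{tr}\tau$. Reset all qubits, rotate $|0\rangle$ to $\sqrt t|0\rangle+\sqrt{1-t}|1\rangle$, and assert $e_0$. If $t>0$, then rotate $|0\rangle$ to $\sum_i\sqrt{\lambda_i/t}\,|\psi_i\rangle$ and measure in the basis $\{|\psi_i\rangle\}$. This is $\mathbf{prep}_\tau$.

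The second program is $\mathbf{if}\ P\ \mathbf{then}\ \mathbf{prep}_x\ \mathbf{else}\ \mathbf{prep}_y$. For the third, measure in an eigenbasis of $M$, and run $\mathbf{prep}_{me_0}$ on an outcome with eigenvalue $m$. ∎

The second lemma is needed only for the counterexamples.

**Lemma 3.2.** *Every program denotes a unitary conjugation or a non-injective linear map. If the guard of $C$ is neither $0$ nor $I$, then $C[\bar S]$ is non-injective.*

*Proof.* The map $C[\bar S]$ factors through $\rho\mapsto P\rho P+P^\perp\rho P^\perp$, which proves the second statement. The first follows by induction. It is clear for basic commands and sequencing. With guard $0$ or $I$, a conditional denotes one of its branches, and a loop denotes the identity or zero. ∎

## 4. Abstract quantum domains vs. preorders on states

Every domain $\mathcal A$ induces a preorder on states:
$$\rho\preceq_{\mathcal A}\sigma\iff a(\rho)\ge a(\sigma)\text{ for all }a\in\mathcal A.$$
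In the qualitative case $\alpha(\{\sigma\})=\{\rho:\rho\preceq_{\mathcal A}\sigma\}$. Hence the *disjunctive completion* of $\mathcal A$, which consists of all unions of assertions, is the family of all down-sets of $\preceq_{\mathcal A}$. This section finds all preorders that are compatible with the language.

### 4.1 Stable preorders

For a preorder $\preceq$ on $\mathcal D$, write $S\preceq S'$ if $S(\rho)\preceq S'(\rho)$ for all $\rho\in\mathcal D$. Tuples are compared entrywise.

**Definition 4.1.** A preorder $\preceq$ on $\mathcal D$ is *stable* if

- (S1) $\rho\preceq\sigma$ implies $S(\rho)\preceq S(\sigma)$ for every program $S$; and
- (S2) $\bar S\preceq\bar S'$ implies $C[\bar S]\preceq C[\bar S']$ for every construct $C$.

Converses and intersections of stable preorders are stable. So is the universal relation, which we regard as the empty intersection.

**Definition 4.2.** The *basic preorders* are the following four and their converses $\succeq_i$:
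$$\begin{aligned}
\rho\preceq_1\sigma&\iff\rho\sqsupseteq\sigma,\\
\rho\preceq_2\sigma&\iff\lceil\rho\rceil\supseteq\lceil\sigma\rceil,\\
\rho\preceq_3\sigma&\iff\operatorname{tr}\sigma<1\ \text{ or }\ (\operatorname{tr}\rho=1\text{ and }\lceil\rho\rceil=\lceil\sigma\rceil),\\
\rho\preceq_4\sigma&\iff\operatorname{tr}\sigma<1\ \text{ or }\ \rho=\sigma.
\end{aligned}$$

Four of these underlie familiar logics. Effects induce $\preceq_1$ for total correctness and $\succeq_1$ for partial correctness (Example 5.7). The assertions $\lceil\rho\rceil\subseteq P$ of [17] induce $\succeq_2$, and the assertions $\lceil\rho\rceil\supseteq P$ of [13] induce $\preceq_2$. The other four record what happens when termination is almost sure.

**Lemma 4.3.** *The basic preorders are stable.*

*Proof.* The preorders $\preceq_1$ and $\preceq_2$ are preserved by positive linear maps and by convergent countable sums. This gives (S1), and (S2) for conditionals. For loops, induction shows that the states $\rho_i$ of (2) for the two bodies are related, and we sum over $i$.

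For $\preceq_3$, let $\approx$ mean equality of supports. For $\preceq_4$, let it mean equality. In both cases $\approx$ is preserved by programs and countable sums. Call $S$ *lossless* at $\rho$ if $\operatorname{tr}S(\rho)=\operatorname{tr}\rho$. This is equivalent to
$$\lceil\rho\rceil\subseteq\ker(I-S^\dagger(I)).\tag{3}$$
By linearity, $S\preceq S'$ says that whenever $S'$ is lossless at $\rho$, so is $S$, and $S(\rho)\approx S'(\rho)$. With (3), this gives:

> $(*)$ If $S\preceq S'$, $\rho\approx\rho'$, and $S'$ is lossless at $\rho'$, then $S$ is lossless at $\rho$ and $S(\rho)\approx S'(\rho')$.

Taking $S=S'$ proves (S1). A conditional is lossless at $\rho$ iff its branches are lossless at $P\rho P$ and $P^\perp\rho P^\perp$. So $(*)$ also proves (S2) for conditionals.

Let $W,W'$ be loops with guard $P$ and bodies $S\preceq S'$. Let $\rho_i,\rho_i'$ be their sequences (2) on input $\rho$. Telescoping gives
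$$\operatorname{tr}\rho-\operatorname{tr}W(\rho)=\sum_{i\ge0}\big(\operatorname{tr}(P\rho_i)-\operatorname{tr}\rho_{i+1}\big)+\lim_i\operatorname{tr}\rho_i,\tag{4}$$
with all terms nonnegative, and likewise for $W'$.

Suppose $W'$ is lossless at $\rho$. By (4), $S'$ is lossless at every $P\rho_i'P$, and $W'$ is lossless at every $\rho'_i$. Induction using $(*)$ shows that $\rho_i\approx\rho_i'$ and that every summand in (4) vanishes. In particular,
$$W'\text{ lossless at }\rho\ \Longrightarrow\ W(\rho)\approx W'(\rho).\tag{5}$$

It remains to prove $\lim_i\operatorname{tr}\rho_i=0$. Let $\tau$ be a limit point of the averages $\frac1n\sum_{i<n}\rho_i$. Then $\operatorname{tr}\tau=\lim_i\operatorname{tr}\rho_i$ and $S(P\tau P)=\tau$. The convergent series (2) for $W(\tau)$ has all its terms equal, so $W(\tau)=0$.

By (3), $W'$ is lossless at every $\rho_i$, and hence at $\tau$. Applying (5) to $\tau$ gives $W'(\tau)=0$. Therefore $\operatorname{tr}\tau=\operatorname{tr}W'(\tau)=0$. ∎

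### 4.2 Classification of stable preorders

We attach to each pair $(\rho,\sigma)$ a set $\delta(\rho,\sigma)$ of *defects*, chosen from seven symbols. The pair has defect

- $\mathsf L_i$ if $\rho\not\preceq_i\sigma$, for $i=1,2,3$;
- $\mathsf G_i$ if $\sigma\not\preceq_i\rho$, for $i=1,2,3$;
- $\mathsf E$ if $\rho$ and $\sigma$ are normalised and distinct.

A set $\Delta$ of defects is *admissible* if it is closed under the implications
$$\mathsf L_2\Rightarrow\mathsf L_1,\quad\mathsf L_3\Rightarrow\mathsf L_1,\quad\mathsf G_2\Rightarrow\mathsf G_1,\quad\mathsf G_3\Rightarrow\mathsf G_1,\quad\mathsf E\Rightarrow\mathsf L_1\wedge\mathsf G_1,\tag{6}$$
$$\mathsf L_3\wedge\mathsf G_3\Rightarrow\mathsf E.\tag{7}$$
Every set $\delta(\rho,\sigma)$ is closed under (6). Write $\rho\preceq_\Delta\sigma$ if $\delta(\rho,\sigma)\subseteq\Delta$.

**Theorem 4.4.** *For a preorder $\preceq$ on $\mathcal D$, the following are equivalent:*

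1. *it is stable;*
2. *it equals $\preceq_\Delta$ for an admissible $\Delta$;*
3. *it is an intersection of basic preorders.*

*There are exactly 37 such preorders.*

*Proof.* (3) ⇒ (1) follows from Lemma 4.3.

(2) ⇒ (3). Excluding $\mathsf L_i$ or $\mathsf G_i$ means intersecting with $\preceq_i$ or $\succeq_i$. If $\mathsf E$ is excluded, then by (7) so is $\mathsf L_3$ or $\mathsf G_3$. The pairs with neither $\mathsf E$ nor $\mathsf L_3$ form $\preceq_4$, and those with neither $\mathsf E$ nor $\mathsf G_3$ form $\succeq_4$.

(1) ⇒ (2). Let $\Delta$ be the union of the sets $\delta(\rho,\sigma)$ over all $\rho\preceq\sigma$. It is closed under (6). We show in five steps that it is closed under (7), and that every pair whose defects lie in $\Delta$ is related by $\preceq$.

**(i) Reduction to an interval.** Put $m_s(y,x)=(1-s)y+sx$. Define two preorders on $[0,1]$:
$$\begin{aligned}
s\mathrel Rt&\iff m_s(y,x)\preceq m_t(y,x)\text{ for all }x,y\in\mathcal D\text{ with }y\sqsubseteq x,\\
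s\mathrel{R'}t&\iff m_s(y,x)\preceq m_t(y,x)\text{ for all }x,y\in\mathcal D.
\end{aligned}$$
Both are invariant under each map $s\mapsto c+\lambda s$ with $c,\lambda\ge0$ and $c+\lambda\le1$. To see this, replace $y,x$ by $m_c(y,x),m_{c+\lambda}(y,x)$.

**Claim 1.** *Suppose an invariant preorder on $[0,1]$ relates $p$ to $q$, where $p<q$. Then it relates $s$ to $t$ whenever $0<s<t<1$. If $p=0$, it also relates $0$ to every $t<1$. If $q=1$, it also relates every $s>0$ to $1$.*

*Proof of Claim 1.* Divide $[s,t]$ into $k$ equal steps. The step beginning at $r$ is the image of $[p,q]$ under the map with
$$\lambda=\frac{t-s}{k(q-p)},\qquad c=r-\lambda p.$$
This map is allowed once $\lambda\le\min(s,1-t)$. Transitivity gives the first statement. If $p=0$, then $0$ is related to $\lambda q$ for all small $\lambda>0$. If $q=1$, then $1-\lambda(1-p)$ is related to $1$ for all small $\lambda>0$. Transitivity gives the other two statements. ∎

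**Claim 2.** *If $\rho\preceq\sigma$ and $P$ is a projector, then $\operatorname{tr}(P\rho)\mathrel R\operatorname{tr}(P\sigma)$.*

*Proof of Claim 2.* Call the two numbers $p$ and $q$. Lemma 3.1 and (S1) give $pu\preceq qu$ for every $u\in\mathcal D$. Applying this to all multiples $tu$ with $t\in[0,1]$ gives $\mathbf{prep}_{pu}\preceq\mathbf{prep}_{qu}$.

Let $y\sqsubseteq x$ and $\lambda=\operatorname{tr}(x-y)$. Since $\operatorname{tr}y\le1-\lambda$, we can write $x-y=\lambda u$ and $y=(1-\lambda)z$ with $u,z\in\mathcal D$. On input $\lambda e_0+(1-\lambda)e_1$, the program
$$\mathbf{if}\ e_0\ \mathbf{then}\ \mathbf{prep}_{su}\ \mathbf{else}\ \mathbf{prep}_z$$
outputs $m_s(y,x)$. Now compare $s=p$ with $s=q$ using (S2). ∎

**(ii) Defects give related numbers.** Let $\rho\preceq\sigma$. We apply Claim 2 to each defect $\mathsf L_i$ of this pair.

For $\mathsf L_1$, let $P$ project onto an eigenvector of $\sigma-\rho$ with positive eigenvalue. This gives $p\mathrel Rq$ for some $p<q$.

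For $\mathsf L_2$, take $P=\lceil\rho\rceil^\perp$. This gives $0\mathrel Rq$ for some $q>0$.

For $\mathsf L_3$, we claim that $p\mathrel R1$ for some $p<1$. Here $\sigma$ is normalised, so $P=\lceil\sigma\rceil$ works unless $\rho$ is normalised and $\lceil\rho\rceil\subsetneq\lceil\sigma\rceil$. In that case put $P=\lceil\rho\rceil$ and $q=\operatorname{tr}(P\sigma)<1$. Lemma 3.1 with $x=te_0$ and $y=te_1$, together with (S1), gives
$$\mathbf{prep}_{e_0}\preceq\mathbf{prep}_{qe_0+(1-q)e_1}.$$
Use these programs as bodies of a loop with guard $e_0$. On input $e_0$ the first loop outputs $0$, and the second outputs $\sum_iq^i(1-q)e_1=e_1$. By (S2), $0\preceq e_1$, and Claim 2 gives $0\mathrel R1$.

**(iii) Löwner-comparable pairs.** Let $\rho\sqsubseteq\sigma$, $\rho\ne\sigma$, and $\delta(\rho,\sigma)\subseteq\Delta$. Then $\mathsf L_1\in\Delta$.

If the supports are equal, the segment from $\rho$ to $\sigma$ can be prolonged past $\rho$ inside $\mathcal D$. Otherwise $\mathsf L_2\in\Delta$. If $\operatorname{tr}\sigma<1$, it can be prolonged past $\sigma$. Otherwise $\mathsf L_3\in\Delta$.

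Thus $\rho=m_s(y,x)$ and $\sigma=m_t(y,x)$ with $y\sqsubseteq x$ and $s<t$, where $s=0$ only if $\mathsf L_2\in\Delta$, and $t=1$ only if $\mathsf L_3\in\Delta$. Step (ii) and Claim 1 give $s\mathrel R\frac{s+t}2\mathrel Rt$. Hence $\rho\preceq\sigma$.

The case $\rho\sqsupseteq\sigma$ follows by applying this argument to the converse preorder, which is stable and has $\mathsf L_i$ and $\mathsf G_i$ interchanged.

**(iv) Normalised pairs with equal support.** If such a pair is distinct and has its defects in $\Delta$, then $\mathsf E\in\Delta$. So there are distinct normalised states $\rho'\preceq\sigma'$. Choose a projector $P$ with $p=\operatorname{tr}(P\rho')<q=\operatorname{tr}(P\sigma')$.

Lemma 3.1 and (S1) give $p\mathrel{R'}q$. By Claim 1, $s\mathrel{R'}t$ whenever $0<s<t<1$. A segment between normalised states of equal support can be prolonged at both ends inside $\mathcal D$. So all such pairs are related.

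**(v) The remaining pairs.** Let $\rho,\sigma$ be Löwner-incomparable, not covered by (iv), and with $\delta(\rho,\sigma)\subseteq\Delta$. Then $\mathsf L_1,\mathsf G_1\in\Delta$. Consider the chain
$$\rho\ \sqsupseteq\ \tfrac13\rho\ \sqsubseteq\ \tfrac13(\rho+\sigma)\ \sqsupseteq\ \tfrac13\sigma\ \sqsubseteq\ \sigma.\tag{8}$$
Apart from $\mathsf L_1$ and $\mathsf G_1$, its four links have only the following defects, in order:

- $\mathsf G_3$, if $\operatorname{tr}\rho=1$;
- $\mathsf L_2$, if $\lceil\sigma\rceil\not\subseteq\lceil\rho\rceil$;
- $\mathsf G_2$, if $\lceil\rho\rceil\not\subseteq\lceil\sigma\rceil$;
- $\mathsf L_3$, if $\operatorname{tr}\sigma=1$.

Each of these, when present, is a defect of $(\rho,\sigma)$. By (iii) every link is related, so $\rho\preceq\sigma$.

If $\mathsf L_3,\mathsf G_3\in\Delta$, then (8) and (iii) also relate any two normalised states of full rank, so $\mathsf E\in\Delta$. This proves (7) and completes the proof of (1) ⇒ (2).

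**The count.** The pairs $(e_0/3,e_0/2)$, $(0,e_0/2)$ and $(e_0/2,e_0)$ have defect sets $\{\mathsf L_1\}$, $\{\mathsf L_1,\mathsf L_2\}$ and $\{\mathsf L_1,\mathsf L_3\}$. Their reverses give the corresponding sets of $\mathsf G$'s. Two distinct normalised states of full rank have defect set $\{\mathsf L_1,\mathsf G_1,\mathsf E\}$. Hence different admissible sets give different preorders.

There are five choices for the $\mathsf L$'s and five for the $\mathsf G$'s. In nine of the 25 combinations, $\mathsf L_1$ or $\mathsf G_1$ is absent and $\mathsf E$ is forbidden. In four, $\mathsf L_3$ and $\mathsf G_3$ are present and $\mathsf E$ is forced. In the other twelve, $\mathsf E$ is free. The total is $9+4+2\cdot12=37$. ∎

## 5. Quantum program logics vs. abstract interpretation

Let $\mathcal A$ be any domain. A Hoare triple $\{a\}\,S\,\{b\}$ is *valid* if $a\le b\circ S$, that is, if $S^\sharp(a)\le b$. An incorrectness triple $[a]\,S\,[b]$ is *valid* if $b\le S^\sharp(a)$. For well-structured domains these are the definitions of [5].

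Call $\mathcal A$ *complete* if every program has a complete abstraction. By Lemma 2.1, this means that $\mathcal A$ is closed under weakest preconditions. Call $\mathcal A$ *compositional* if

- (C1) $(S;T)^\sharp=T^\sharp\circ S^\sharp$ for all programs $S,T$; and
- (C2) $C[\bar S]^\sharp\le C[\bar S']^\sharp$ whenever $S_i^\sharp\le S_i'^\sharp$ for all $i$.

An abstract interpreter is normally defined by recursion on programs, using composition for sequencing and monotone operations for the constructs. If any such interpreter is complete, then it computes $S^\sharp$, so its domain is complete and compositional.

An *interpolant* for $\{a\}\,S;T\,\{b\}$ is an assertion $c$ such that $\{a\}\,S\,\{c\}$ and $\{c\}\,T\,\{b\}$ are valid. One exists iff $T^\sharp(S^\sharp(a))\le b$, and then the triple is valid. Thus $(S;T)^\sharp\le T^\sharp\circ S^\sharp$ always holds, and (C1) says that every valid triple for a sequence has an interpolant.

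### 5.1 Hoare logic vs. incorrectness logic

We use the following standard rules:
$$\text{(Seq)}\ \frac{\{a\}S\{c\}\quad\{c\}T\{b\}}{\{a\}S;T\{b\}}\qquad\text{(Imp)}\ \frac{a\le a'\quad\{a'\}S\{b'\}\quad b'\le b}{\{a\}S\{b\}}\qquad\text{(Disj)}\ \frac{\{a_j\}S\{b_j\}\ \ (j\in J)}{\{\bigvee_ja_j\}S\{\bigvee_jb_j\}}$$
The set $J$ is arbitrary and may be empty. Rule (Conj) is (Disj) with meets in place of joins. The incorrectness versions use square brackets and reverse both inequalities in (Imp).

**Definition 5.1.** A *syntax-directed logic* consists of (Seq), (Imp), optionally (Disj) and (Conj), any set of axioms for basic commands, and any set of construct rules. A *construct rule* has a conclusion about a construct $C$ and any set of premises. Each premise is a triple about a sequential composition of basic commands and holes of $C$. The rule may be used with any programs in the holes. Derivations are well-founded trees.

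Arbitrary side conditions on the guard and the assertions are allowed, since we may choose which rules to include. The restriction is that a rule learns about subprograms only through triples. Both proof systems displayed in [5] have this form.

We say that $\mathcal A$ *has a Hoare logic* if some syntax-directed logic is sound and relatively complete, that is, derives exactly the valid Hoare triples. *Having an incorrectness logic* is defined in the same way. Every rule of such a logic preserves validity, because valid premises are derivable.

**Theorem 5.2.** *For every domain $\mathcal A$, the following are equivalent:*

1. *$\mathcal A$ has a Hoare logic;*
2. *$\mathcal A$ has an incorrectness logic;*
3. *$\mathcal A$ is compositional.*

*Proof.* (1) ⇒ (3). Every derivable triple for $S;T$ has an interpolant, by induction on its derivation. Rule (Seq) supplies one, and (Imp) keeps it. For (Disj) or (Conj), take the join or meet of the interpolants and use the fact that the rule preserves validity. This proves (C1).

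Now let $S_i^\sharp\le S_i'^\sharp$ for all $i$. We show by induction that every Hoare triple derivable for $C[\bar S']$ is valid for $C[\bar S]$. The steps (Imp), (Disj) and (Conj) preserve validity. If the last step is a construct rule, its premises are valid with $\bar S'$ in the holes. By (C1) and monotonicity they remain valid with $\bar S$ in the holes. The rule then gives a valid conclusion for $C[\bar S]$. Applying this to $\{a\}\,C[\bar S']\,\{C[\bar S']^\sharp(a)\}$ proves (C2).

(2) ⇒ (3). Apply (Seq) to the valid triples $[a]\,S\,[S^\sharp(a)]$ and $[S^\sharp(a)]\,T\,[T^\sharp(S^\sharp(a))]$. This gives $T^\sharp\circ S^\sharp\le(S;T)^\sharp$, and hence (C1). The induction above, with $\bar S$ and $\bar S'$ interchanged, shows that every incorrectness triple derivable for $C[\bar S]$ is valid for $C[\bar S']$. This proves (C2).

(3) ⇒ (1), (2). Take (Seq), (Imp), and the axioms $\{a\}\,B\,\{B^\sharp(a)\}$ for basic commands $B$. For every construct $C$ with holes $X_i$, every tuple $\bar T$ of programs, and every $a$, include the rule
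$$\frac{\{c\}\,X_i\,\{T_i^\sharp(c)\}\quad\text{for all }i\text{ and all }c\in\mathcal A}{\{a\}\,C[\bar X]\,\{C[\bar T]^\sharp(a)\}}.$$
These rules are sound by (C2). Structural induction using (C1) derives $\{a\}\,S\,\{S^\sharp(a)\}$ for all $a$ and $S$. Then (Imp) gives every valid triple. The same construction works with square brackets, where (Seq) is sound by (C1). ∎

### 5.2 Abstract interpretation induced by a program logic

To pass from a logic to completeness, the domain must be able to express what holds of a freshly prepared state.

**Definition 5.3.** A domain $\mathcal A$ is *grounded* if, whenever $b\in\mathcal A$ and $b(\tau)>0$, there is $a\in\mathcal A$ such that $a(e_0)\ge b(\tau)$ and $\{a\}\,\mathbf{prep}_\tau\,\{b\}$ is valid.

A qualitative domain is grounded if its assertions are closed under multiplication by scalars in $[0,1]$: take $a=\mathcal D$. This covers every well-structured domain. A qualitative domain is also grounded if the set of normalised states is an assertion.

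**Lemma 5.4.**

1. *Let $\mathcal A$ be grounded and satisfy (C1). Then $\preceq_{\mathcal A}$ satisfies (S1), and $S^\sharp\le S'^\sharp$ iff $S\preceq_{\mathcal A}S'$.*
2. *A domain is complete iff it is grounded, it satisfies (C1), and (Disj) preserves validity of its Hoare triples.*

*Proof.* Assume groundedness and (C1). We first show that
$$b(S(\rho))=\sup\{c(\rho):c\in\mathcal A,\ \{c\}\,S\,\{b\}\text{ is valid}\}.\tag{9}$$
The inequality $\ge$ is the definition of validity. For the other, we may assume $b(S(\rho))>0$. The programs $\mathbf{prep}_\rho;S$ and $\mathbf{prep}_{S(\rho)}$ have the same semantics. So groundedness gives a valid triple $\{a\}\,\mathbf{prep}_\rho;S\,\{b\}$ with $a(e_0)\ge b(S(\rho))$. An interpolant $c$ satisfies $c(\rho)\ge a(e_0)$, which proves (9).

(1) If $\rho\preceq_{\mathcal A}\sigma$, then (9) gives $b(S(\rho))\ge b(S(\sigma))$ for every $b$. This is (S1). Next, $S^\sharp\le S'^\sharp$ says that every Hoare triple valid for $S'$ is valid for $S$. By (9), this is equivalent to $b\circ S'\le b\circ S$ for all $b$, which means $S\preceq_{\mathcal A}S'$.

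(2) Assume the three conditions. Let $w$ be the join of all $c$ for which $\{c\}\,S\,\{b\}$ is valid. Rule (Disj) gives $w\le b\circ S$, and (9) gives the reverse inequality. Hence $b\circ S\in\mathcal A$.

Conversely, let $\mathcal A$ be complete. Then $b\circ\mathbf{prep}_\tau$ witnesses groundedness, and $b\circ T$ is an interpolant for any valid $\{a\}\,S;T\,\{b\}$. If $a_j\le b_j\circ S$ for all $j$, then the assertion $(\bigvee_jb_j)\circ S$ bounds every $a_j$, and therefore bounds their join. ∎

We can now state the main theorem.

**Theorem 5.5.** *For every domain $\mathcal A$, qualitative or quantitative, the following are equivalent:*

1. *$\mathcal A$ is complete and compositional;*
2. *$\mathcal A$ is grounded and has a Hoare logic containing (Disj);*
3. *$\mathcal A$ is grounded and has an incorrectness logic, and (Disj) preserves validity of its Hoare triples;*
4. *$\mathcal A$ is closed under weakest preconditions, and $\preceq_{\mathcal A}$ is one of the 37 preorders of Theorem 4.4.*

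*Each of the 37 preorders occurs. In particular, there are exactly 37 complete compositional qualitative domains up to disjunctive completion.*

*Moreover, a grounded domain has a Hoare logic, or equivalently an incorrectness logic, iff it satisfies (C1) and its preorder is one of the 37.*

*Proof.* For a grounded domain satisfying (C1), Lemma 5.4(1) shows that (C2) is equivalent to stability of $\preceq_{\mathcal A}$. With Theorems 4.4 and 5.2, this proves the last statement. Complete domains are grounded and satisfy (C1), so it also proves (1) ⇔ (4).

By Lemma 5.4(2), condition (1) says that $\mathcal A$ is grounded and compositional and that (Disj) preserves validity. A rule that preserves validity can be added to a sound logic. So Theorem 5.2 makes (1) equivalent to each of (2) and (3).

Finally, given a stable $\preceq$, take all predicates $f$ such that $\rho\preceq\sigma$ implies $f(\rho)\ge f(\sigma)$. They form a domain, which is closed under weakest preconditions by (S1). It contains the indicator of each set $\{\rho:\rho\preceq\sigma\}$, so its preorder is $\preceq$. ∎

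### 5.3 Forward logics induced by abstract interpretation

The rules built in Theorem 5.2 establish existence, but are generic. More direct rules are available for the nine intersections of $\preceq_1$, $\preceq_2$ and their converses. We call these preorders *additive*, since they are preserved by countable sums.

For $\rho\in\mathcal D$ and $v\in\Omega$, put $\langle\rho\rangle_v=\bigwedge\{a\in\mathcal A:a(\rho)\ge v\}$. Then
$$\langle\rho\rangle_v\le b\iff v\le b(\rho).\tag{10}$$
Let $\{\rho\}\,S\,\{\sigma\}$ abbreviate the family of triples $\{\langle\rho\rangle_v\}\,S\,\{\langle\sigma\rangle_v\}$ for $v\in\Omega$. The *forward system* consists of (Seq), (Imp), (Disj), the axioms $\{a\}\,B\,\{B^\sharp(a)\}$, and the following two rules. The sums in their conclusions must belong to $\mathcal D$.

$$\text{(Meas)}\quad\frac{\{\rho\}\,\mathbf{assert}\ P;S_1\,\{\sigma_1\}\qquad\{\rho\}\,\mathbf{assert}\ P^\perp;S_0\,\{\sigma_0\}}{\{\rho\}\ \mathbf{if}\ P\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\ \{\sigma_0+\sigma_1\}}$$

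$$\text{(While)}\quad\frac{\{\rho_i\}\,\mathbf{assert}\ P;S\,\{\rho_{i+1}\}\qquad\{\rho_i\}\,\mathbf{assert}\ P^\perp\,\{\sigma_i\}\qquad(i\ge0)}{\{\rho_0\}\ \mathbf{while}\ P\ \mathbf{do}\ S\ \{\sum_i\sigma_i\}}$$

These follow the pattern of the incorrectness rules in [5], with sums of states replacing joins of assertions.

**Theorem 5.6.** *Let $\mathcal A$ be complete, with $\preceq_{\mathcal A}$ additive. Then the forward system is a sound and relatively complete Hoare logic. Its square-bracket version is a sound and relatively complete incorrectness logic.*

*Proof.* Write $\preceq$ for $\preceq_{\mathcal A}$. Since $b\circ S\in\mathcal A$, comparing upper bounds by (1) and (10) gives
$$S^\sharp(\langle\rho\rangle_v)=\langle S(\rho)\rangle_v,\qquad a=\bigvee_\rho\langle\rho\rangle_{a(\rho)},\qquad S^\sharp(a)=\bigvee_\rho\langle S(\rho)\rangle_{a(\rho)}.\tag{11}$$
By (10), $\rho\preceq\sigma$ iff $\langle\rho\rangle_v\le\langle\sigma\rangle_v$ for all $v$. Hence $\{\rho\}\,S\,\{\sigma\}$ is valid iff $S(\rho)\preceq\sigma$, and $[\rho]\,S\,[\sigma]$ is valid iff $\sigma\preceq S(\rho)$.

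Rule (Meas) is now sound by additivity. For (While), put $T=\mathbf{assert}\ P;S$. The premises and (S1) give $T^i(\rho_0)\preceq\rho_i$ by induction. Hence $P^\perp T^i(\rho_0)P^\perp\preceq\sigma_i$, and summing gives the conclusion. For incorrectness triples, use the converse preorder.

Soundness of the other rules follows from monotonicity of $S^\sharp$ and Lemma 5.4(2).

For relative completeness, structural induction derives $\{\rho\}\,S\,\{S(\rho)\}$ for every $\rho$, using the actual intermediate states in (Seq), (Meas) and (While). Rule (Disj) and (11) then give $\{a\}\,S\,\{S^\sharp(a)\}$, and (Imp) gives every valid triple. The same derivation works with square brackets. ∎

**Example 5.7 (Hermitian-operator assertions).** For an effect $M$, put
$$f^{\rm tot}_M(\rho)=\operatorname{tr}(M\rho),\qquad f^{\rm par}_M(\rho)=\operatorname{tr}(M\rho)+1-\operatorname{tr}\rho.$$
Validity of $\{f_M\}\,S\,\{f_N\}$ is exactly total, respectively partial, correctness of $\{M\}\,S\,\{N\}$ in the sense of [14]. Let $\mathcal A^{\rm tot}$ and $\mathcal A^{\rm par}$ consist of all infima of the respective predicates. Sets of effects were used as assertions in this way for nondeterministic programs in [6].

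We have
$$f^{\rm tot}_N\circ S=f^{\rm tot}_{S^\dagger(N)},\qquad f^{\rm par}_N\circ S=f^{\rm par}_{I-S^\dagger(I-N)},$$
and precomposition commutes with infima. So both domains are complete. Their preorders are $\sqsupseteq$ and $\sqsubseteq$, which are additive. By Theorems 5.5 and 5.6, each has a complete compositional abstract interpretation, a forward Hoare logic and a forward incorrectness logic. For example, the strongest postcondition of an effect for total correctness is
$$S^\sharp(f_M^{\rm tot})=\inf\{f_N^{\rm tot}:M\sqsubseteq S^\dagger(N)\}.$$

These domains cannot be made smaller. Precomposition with the program $\rho\mapsto\operatorname{tr}(M\rho)e_0$ turns $f_I^{\rm tot}$ into $f_M^{\rm tot}$, and $f_0^{\rm par}$ into $f_{I-M}^{\rm par}$. Thus $\mathcal A^{\rm tot}$ is the least complete domain containing the termination probability $\operatorname{tr}\rho$, and $\mathcal A^{\rm par}$ is the least containing the divergence probability $1-\operatorname{tr}\rho$.

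### 5.4 Well-structured and convex assertions

All domains from here on are qualitative. Recall from [5] that $\mathcal A$ is *well-structured* if, for all $a\in\mathcal A$, $\rho_i\in\mathcal D$ and $x_i>0$ with $\sum_ix_i\rho_i\in\mathcal D$, the sum belongs to $a$ iff every $\rho_i$ does. For these domains, (C1) alone decides everything.

**Corollary 5.8.** *For a well-structured domain $\mathcal A$, the following are equivalent:*

1. *$\mathcal A$ is complete;*
2. *$\mathcal A$ has a Hoare logic, or equivalently an incorrectness logic;*
3. *$\mathcal A$ satisfies (C1);*
4. *its nonempty assertions are either $\mathcal D$ alone or all the sets $\mathcal D_P$.*

*Proof.* Each of (1) and (2) implies (3).

Assume (3). A nonempty assertion is convex, so it contains a state $\sigma$ whose support $Q$ contains the supports of all its members. Every $\rho\in\mathcal D_Q$ satisfies $x\rho\sqsubseteq\sigma$ for some $x>0$. Well-structuredness therefore shows that the assertion is $\mathcal D_Q$.

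Suppose $\mathcal D_Q\in\mathcal A$ for some $Q\ne\mathcal H$. The only possible interpolant for the valid triple
$$\{\mathcal D\}\ \mathbf{assert}\ 0;\ \mathbf{prep}_{I/d}\ \{\mathcal D_Q\}$$
is $\mathcal D_0=\{0\}$. So $\mathcal D_0\in\mathcal A$. For any $P$, the only possible interpolant for
$$\{\mathcal D\}\ \mathbf{assert}\ P;\ \mathbf{assert}\ P^\perp\ \{\mathcal D_0\}$$
is $\mathcal D_P$. This proves (4).

Assume (4). The preimage of $\mathcal D_P$ under $S$ is $\mathcal D_{\ker S^\dagger(P^\perp)}$, and $\preceq_{\mathcal A}$ is the universal relation or $\succeq_2$. Theorem 5.5 gives (1) and (2). ∎

The impossibility result of [5] for tuples of local subspaces thus extends to every nontrivial, proper, intersection-closed family of subspaces.

Next we ask only that assertions be closed and convex, and that they contain $0$, the output of a diverging program. A *convex corner* is a nonempty closed convex subset of $\mathcal D$ that is downward closed under $\sqsubseteq$.

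**Corollary 5.9.** *Suppose every assertion of $\mathcal A$ is closed, convex and contains $0$. Then $\mathcal A$ has a Hoare logic containing (Disj) iff it is complete and compositional, iff it is one of*

1. *the trivial domain $\{\mathcal D\}$;*
2. *the domain of all sets $\mathcal D_P$;*
3. *the domain of all convex corners.*

*Proof.* Such a domain is grounded, so Theorem 5.5 gives the first equivalence. The three listed domains are closed under preimages. Their preorders are the universal relation, $\succeq_2$ and $\sqsubseteq$. So they are complete and compositional.

Conversely, let $\mathcal A$ be complete and compositional, with preorder $\preceq_\Delta$. Since $0\preceq_\Delta e_0$, all of $\mathsf L_1,\mathsf L_2,\mathsf L_3$ lie in $\Delta$. Hence $\preceq_\Delta$ contains $\sqsubseteq$, and every assertion is a convex corner.

Suppose $\mathsf G_1\in\Delta$. Then $se_0\preceq_\Delta e_0/2$ for all $s<1$. Assertions are closed, so $e_0\preceq_\Delta e_0/2$. This gives $\mathsf G_3\in\Delta$, and then $\mathsf E\in\Delta$.

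If also $\mathsf G_2\in\Delta$, the preorder is universal and we have case (1). Otherwise $\alpha(\{\sigma\})=\mathcal D_{\lceil\sigma\rceil}$ for all $\sigma$. A convex assertion contains a state of largest support, so we have case (2).

Suppose $\mathsf G_1\notin\Delta$. The preorder is then $\sqsubseteq$, so $\{\rho:\rho\sqsubseteq te_0\}$ is an assertion for every $t\in[0,1]$. By completeness and Lemma 3.1, so is
$$H_{M,t}=\{\rho\in\mathcal D:\operatorname{tr}(M\rho)\le t\}$$
for every effect $M$.

Let $K$ be a convex corner and $\rho\in\mathcal D\setminus K$. The closed convex set $\{\sigma-X:\sigma\in K,\ X\sqsupseteq0\}$ does not contain $\rho$, so a linear functional strictly separates the two. The functional is bounded above on this set, so it is given by a positive operator. After rescaling, we obtain an $H_{M,t}$ that contains $K$ but not $\rho$. Hence $K$ is an intersection of assertions, and we have case (3). ∎

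### 5.5 None of the conditions can be removed

**Example 5.10 (Complete, but with no logic).** Let $\mathcal A$ consist of $\mathcal D$ and the sets $\{\rho:\operatorname{tr}(P\rho)=1\}$, for all projectors $P$. Triples between the latter sets express total correctness for subspace assertions. The preimage under $S$ of the set for $P$ is the set for $\ker(I-S^\dagger(P))$. So $\mathcal A$ is complete.

We have $e_0\preceq_{\mathcal A}(e_0+e_1)/2$, and this pair has the defects $\mathsf L_1$ and $\mathsf L_3$. If $\preceq_{\mathcal A}$ were stable, Theorem 4.4 would give $e_0/2\preceq_{\mathcal A}e_0$, which is false. By Theorem 5.5, $\mathcal A$ has neither logic.

A complete proof system for these triples must therefore go beyond Definition 5.1, for example by using a termination side condition on the semantics of the loop body.

**Example 5.11 (Grounded, with both logics, but not complete).** Call a convex corner *thin* if its normalised members do not span the space of Hermitian operators. The thin corners, together with $\mathcal D$, form a grounded domain $\mathcal A$. It contains every set $\{\rho:\rho\sqsubseteq\sigma\}$, so its preorder is $\sqsubseteq$.

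For $a\in\mathcal A$ and a program $S$, let $c$ be the downward closure of $S(a)$. It is a convex corner. Every normalised member of $c$ is the image of a normalised member of $a$. By Lemma 3.2, $c$ is therefore thin unless $a=\mathcal D$ and $S$ is unitary, in which case $c=\mathcal D$. So $c\in\mathcal A$, and it is an interpolant for every valid $\{a\}\,S;T\,\{b\}$.

By Theorem 5.5, $\mathcal A$ has both logics. But it omits $H_{e_0,3/4}$, which contains all normalised states near $I/d$ and is a preimage of the assertion $\{\rho:\rho\sqsubseteq\frac34e_0\}$. So $\mathcal A$ is not complete. Rule (Disj) is thus needed in both Theorem 5.5 and Corollary 5.9.

**Example 5.12 (With a Hoare logic containing (Disj), but not complete).** Let $Z$ consist of the normalised pure states and $I/(2d)$. Put $\mathcal A=\{\emptyset,Z,\mathcal D\}$. This domain is not complete, because the preimage of $Z$ under $\mathbf{prep}_{e_0}$ is the set of all normalised states.

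We claim that $S(Z)\subseteq Z$ only if $S$ is unitary. The set of pure states is connected, so $S$ sends either all of them to $I/(2d)$ or all of them to pure states. The first case gives $S(I/(2d))=I/(4d)\notin Z$. In the second, $S$ preserves trace, which forces $S(I)=I$. The projectors of any orthonormal basis are then sent to $d$ pure states summing to $I$, and these are linearly independent. By the spectral theorem $S$ is injective, so it is unitary by Lemma 3.2.

Thus $S^\sharp$ sends $Z$ to $Z$ if $S$ is unitary, and to $\mathcal D$ otherwise. It fixes $\emptyset$, and it fixes $\mathcal D$ because $0\notin Z$. A sequence is unitary iff both its parts are, which gives (C1).

A construct with a nontrivial guard is never unitary. With a trivial guard, it denotes a fixed branch or does not depend on its body. This gives (C2).

Finally, (Disj) preserves validity because $\mathcal A$ is a finite chain with least element $\emptyset$. By Theorem 5.2, $\mathcal A$ has a Hoare logic containing (Disj). So groundedness is needed in Theorem 5.5.

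## 6. Conclusion

We have extended the correspondence of Feng and Li to arbitrary qualitative and quantitative domains, and shown that the conditions in the extension are necessary. A domain is complete and compositional exactly when it is closed under weakest preconditions and induces one of 37 preorders. For well-structured assertions, and for closed convex partial-correctness assertions, this gives the full list of such domains. For Hermitian operators it gives complete abstract interpretations and forward logics.

In general, the count is of preorders rather than of the individual domains that induce them. Our proof systems are infinitary and use semantic assertions, so no claim of effectiveness is made. The classification uses arbitrary unitaries in Lemma 3.1, and finite dimension in Lemma 4.3 and Theorem 4.4. We leave its analogues for finite gate sets and infinite-dimensional variables open.
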